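# Exact locking boundary and persistent fractional vortices in a large rotating two-band Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium vortex phase diagram of a rotating trapped two-band Fermi gas in the limit of a large cloud. We start from the finite-temperature effective field theory and restrict neither the shape nor the number of vortices. For rotation frequencies of the order of the lower critical one, and Josephson energies comparable to the vortex energy, we prove that the free energy reduces to a strictly convex functional of the two winding numbers. This gives an explicit formula for the critical interband coupling between fractional and integer states throughout the BCS-BEC crossover. On this scale the critical coupling is infinite once the vortex array reaches the edge of the weak band. Stronger coupling then compresses the unpaired vortices into a thin rim, while their number tends to a nonzero limit. The same mechanism produces an integer–fractional–integer sequence as the temperature rises.

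## I. Introduction

A superfluid with two condensates supports fractional vortices, around which the two phases wind differently [1]. Interband Josephson coupling attaches a wall of the relative phase to each such vortex [2], so the equilibrium state depends on a competition between rotation and wall tension. Orbital Feshbach resonances in $^{173}$Yb [3] have made this competition relevant to atomic Fermi gases.

Klimin, Tempere and Milošević [4] computed the corresponding phase diagram within the effective field theory (EFT) of Refs. [5, 6]. They compared trial states with up to three vortices per band. They found that fractional states become integer above a critical coupling, and that integer states reappear near the critical temperature $T_{c,2}$ of the uncoupled weak band. They left open whether fractional states with more vortices could displace their integer ones.

Several related problems have been studied. Fractional vortices can be stable in mesoscopic superconductors [7] and, as Silaev showed, near a superconducting surface [8]. Vortex lattices and vortex dynamics in Rabi-coupled Bose gases were analyzed in Refs. [9]. Barnett *et al.* [10] found a locking radius for lattices of unequal masses coupled through their densities. For one trapped condensate, Sheehy and Radzihovsky [11] related the vortex density to the density profile, and Correggi and Rougerie [12] derived the corresponding limit rigorously. Peng [13] proved a limit of this type for weakly coupled superconducting layers. We know of no such result that retains the energy of the Josephson walls, and of no exact locking boundary for two inhomogeneous vortex arrays.

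Here we obtain both. We also show that the existence of a finite critical coupling, found in Ref. [4] for small clusters, does not in general carry over to large clouds.

Section II introduces the model and its large-cloud limit. Section III derives the phase diagrams, and Sec. IV gives the conclusions. The limit is proved in the Appendices.

## II. Method

We consider a spin-balanced gas at $T>0$ in a cylindrical trap of frequency $\omega_0$, rotating at frequency $\omega$, with interband coupling $\gamma$. The units are $\hbar=k_B=2m_1=E_F=1$. A large cloud has $\varepsilon\equiv\omega_0\ll1$. We measure positions $\mathbf x$ in units of $1/\varepsilon$, write $(r,\vartheta)$ for polar coordinates, and set
$$
\Lambda=\ln\frac1\varepsilon,\qquad \omega=\varepsilon^2\Lambda\,\nu,\qquad \frac{\sqrt{m_1m_2}}{2\pi}\,\gamma=\varepsilon^2\Lambda^2 g. \tag{1}
$$
The parameters $\nu\ge0$ and $g>0$ are arbitrary and stay fixed as $\varepsilon\to0$. Below, $c$ and $K$ denote positive constants.

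With $w_j=|\Psi_j|^2$ and $\mathbf x^\perp=\mathbf e_z\times\mathbf x$, the free energy per unit length of Ref. [4] is
$$
F=\int d^2x\Big\{\sum_{j=1,2}\Big[\frac{\Omega_j}{\varepsilon^2}+C_j|\nabla\Psi_j|^2-E_j(\nabla w_j)^2-2\Lambda\nu m_jD_j\,\mathbf x^\perp\!\cdot\mathrm{Im}(\bar\Psi_j\nabla\Psi_j)\Big]-\Lambda^2g\,\mathrm{Re}(\bar\Psi_1\Psi_2)\Big\}. \tag{2}
$$
The coefficients depend on $w_j$ and on $\mu_j(r)=\mu_j(0)-m_j(1-\omega^2/\omega_0^2)r^2/2$. Dropping the band index, let $\xi=k^2/2m-\mu$ and $f_s(w)=T\sum_n(\omega_n^2+\xi^2+w)^{-s}$, where the sum runs over fermionic Matsubara frequencies. With $\int_k=\int d^3k/(2\pi)^3$,
$$
\begin{aligned}
\partial_w\Omega&=-\frac{m}{4\pi a_s}-\int_k\Big(f_1-\frac m{k^2}\Big), & C&=\int_k\frac{k^2f_2}{6m^2},\\
D&=\int_k\xi\,\frac{f_1(0)-f_1(w)}{w}, & E&=\int_k\frac{k^2\xi^2f_4}{3m^2}.
\end{aligned}\tag{3}
$$

The values $\mu_j(0)$ may come from either ensemble of Ref. [4]. We need only that they converge as $\varepsilon\to0$. All estimates are uniform in the residual $\varepsilon$ dependence of $\mu_j(r)$, which we suppress. We minimize $F$ on a disc containing both condensates, over all fields whose moduli are bounded by a constant larger than the background gaps. The results depend on neither the disc nor this constant.

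Equation (3) gives $\partial_w^2\Omega>0$. Because the density of states increases with energy, it also gives $\partial_\mu\partial_w\Omega<0$ and $D>0$. Thus $\Omega_j$ has a unique minimum $w_j=\Delta_j^2(r)$. This is a smooth decreasing function of $r^2$ up to a radius $R_j$, where it vanishes with nonzero slope, and it is zero beyond. We assume $0<R_2<R_1$. The radius $R_2$ of the weak band shrinks to zero at $T_{c,2}$.

Evaluating the coefficients at $\Delta_j^2$, we define
$$
\rho_j=2C_j\Delta_j^2,\quad \ell_j=2m_jD_j\Delta_j^2,\quad \rho=\rho_1+\rho_2,\quad \ell=\ell_1+\ell_2,\quad \bar\rho=\frac{\rho_1\rho_2}{\rho},\quad J=g\Delta_1\Delta_2 .
$$
Everything below also applies if rotation enters through the covariant derivative $\nabla-2i\mathbf A_j$, with $\mathbf A_j$ the rotational vector potential. In that case $\ell_j=2m_j\rho_j$, and the $\mathbf A_j^2$ term only shifts the reference energy.

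The relative phase $\varphi$ has the energy density $\bar\rho(\nabla\varphi)^2/2+\Lambda^2J(1-\cos\varphi)$. At mean gradient $\Lambda p$ it forms the Frank–van der Merwe soliton lattice [14], of energy density $\Lambda^2W(p)$, where
$$
W(p)=\max_{e\ge0}\big[\,|p|\langle P\rangle-e\,\big],\qquad P(\varphi,e)=\sqrt{2\bar\rho\,[e+J(1-\cos\varphi)]}. \tag{4}
$$
The brackets denote an average over $\varphi$. Clearly $\bar\rho p^2/2\le W\le\bar\rho p^2/2+2J$.

For $p>0$ the maximum is attained where $\bar\rho p\langle P^{-1}\rangle=1$. There $W'=\langle P\rangle$ and $W''=\bar\rho\langle P^{-1}\rangle^3/\langle P^{-3}\rangle$. The Jensen and Cauchy–Schwarz inequalities give
$$
0<W''\le\bar\rho,\qquad pW''\le W'. \tag{5}
$$
At $p=0$ the function $W$ has a cusp. Its set of slopes is $\partial W(0)=[-\sigma,\sigma]$, where
$$
\sigma=\frac4\pi\sqrt{\bar\rho J} \tag{6}
$$
measures the tension of one wall. Near the edge of the weak band, $\sigma\propto\sqrt g\,(R_2-r)^{3/4}$. For $r>R_2$ we set $W=0$.

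Let $\Lambda n_j(r)$ be the winding number of band $j$ on a circle of radius $r<R_j$, with $n_j(0)=0$. Put $\bar n=(\rho_1n_1+\rho_2n_2)/\rho$ and
$$
\mathcal E[n_1,n_2]=\int_0^{R_1}\!\Big[\frac{\rho\bar n^2}{2r}+rW\Big(\frac{n_1-n_2}{r}\Big)-\nu r\sum_j\ell_jn_j\Big]dr+\frac12\sum_j\int_0^{R_j}\!\rho_j\,|dn_j|. \tag{7}
$$

**Theorem 1.** *The functional $\mathcal E$ is strictly convex and has a unique minimizer $(n_1,n_2)$. Let $F_0=\int d^2x\,[\varepsilon^{-2}\sum_j\Omega_j(\Delta_j^2)-\Lambda^2J]$. As $\varepsilon\to0$,*
$$
\min F=F_0+2\pi\Lambda^2\min\mathcal E+o(\Lambda^2).
$$
*For any fields with $F=\min F+o(\Lambda^2)$, the currents $\Lambda^{-1}\mathrm{Im}(\bar\Psi_j\nabla\Psi_j)$ converge weakly in $L^2$ to $\Delta_j^2\,n_j(r)\,\mathbf e_\vartheta/r$.*

The proof, given in Appendix B, assumes no symmetry of the fields.

## III. Vortex states in a large two-band cloud

We call the equilibrium state *integer* if $n_1=n_2$ on $(0,R_2)$, and *fractional* otherwise. A fractional state contains of order $\Lambda$ unpaired vortices.

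### A. Stability conditions

We say that band $j$ has vortices on the support of the positive part of $dn_j$, and antivortices on the support of its negative part. Define
$$
\hat n_j=\frac{r}{\rho_j}\Big(\nu r\ell_j+\frac{\rho_j'}2\Big),\qquad \hat n=\frac r\rho\Big(\nu r\ell+\frac{\rho'}2\Big).
$$
These are the Sheehy–Radzihovsky profiles [11] of band $j$ alone and of the two bands locked together. At $R_2$, the function $\hat n$ jumps upward to the value $\hat n_1(R_2)$. The size of the jump is
$$
Q=\frac{R_2\,|\rho_2'(R_2)|}{2\rho_1(R_2)}. \tag{8}
$$

**Lemma.** *A pair $(n_1,n_2)$ of finite energy minimizes $\mathcal E$ if and only if there is a function $b(r)\in\partial W\big((n_1-n_2)/r\big)$ such that the solutions of*
$$
h_1'=\frac{\rho_1}{r}(\hat n_1-\bar n)-b,\qquad h_2'=\frac{\rho_2}{r}(\hat n_2-\bar n)+b,\qquad h_j(R_j)=0 \tag{9}
$$
*satisfy $0\le h_j\le\rho_j$, with $h_j=0$ on the vortices and $h_j=\rho_j$ on the antivortices of band $j$.*

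*Proof.* The first integral in Eq. (7) is convex and continuous in the norm $(\sum_j\int\rho_jn_j^2\,dr/r)^{1/2}$. Its subgradients are $\rho_j'/2-h_j'$, with $b$ as stated. By the sum rule for subdifferentials [15], the pair is optimal exactly when, for some $b$,
$$
\int(h_j'-\rho_j'/2)\,u\,dr\le\frac12\int\rho_j|du|
$$
for all $u$, with equality at $u=n_j$.

The left side equals $\int(\rho_j/2-h_j)\,du$. This is immediate for step functions and follows in general from the approximation in Appendix B.2. The inequality is therefore equivalent to $|\rho_j/2-h_j|\le\rho_j/2$. Equality at $u=n_j$ is equivalent to the conditions on the supports. ∎

Physically, $2\pi\Lambda h_j(r)$ is the cost of adding a vortex to band $j$ at radius $r$.

On any interval where both bands contain vortices, $h_1=h_2=0$. Equation (9) then gives $\bar n=\hat n$ and
$$
b=b_0\equiv\bar\rho\Big[\nu r\Big(\frac{\ell_1}{\rho_1}-\frac{\ell_2}{\rho_2}\Big)+\frac12\Big(\ln\frac{\rho_1}{\rho_2}\Big)'\Big]. \tag{10}
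$$
On such an interval the arrays are locked exactly where $|b_0|\le\sigma$. Elsewhere, evaluating Eq. (4) in complete elliptic integrals gives
$$
|n_1-n_2|=\frac{\pi r\sqrt{J/\bar\rho}}{k\,\mathsf K(k)},\qquad \frac{\mathsf E(k)}{k}=\frac{|b_0|}{\sigma}.
$$
The mismatch of the two background profiles thus drives a commensurate–incommensurate transition of the vortex arrays.

### B. Phase diagrams

#### 1. The $(\gamma,\omega)$ plane

Let $n_*$ minimize $\mathcal E[n,n]$. This is a one-band problem that does not involve $g$. By the proof of the Lemma, its solution is characterized by
$$
h'=\frac\rho r(\hat n-n_*),\qquad h(R_1)=0,\qquad 0\le h\le\rho, \tag{11}
$$
with $h=0$ on vortices and $h=\rho$ on antivortices. In particular, $n_*=0$ exactly when
$$
\nu\le\nu_c\equiv\inf_{r<R_1}\frac{\rho(r)}{2\int_r^{R_1}\ell\,s\,ds}.
$$
For $0<r\le R_2$, define
$$
H(r)=\frac{\rho_2}2+\int_r^{R_2}\Big(\frac{\rho_2n_*}{s}-\nu s\ell_2\Big)ds,\qquad I(r)=\frac4\pi\int_r^{R_2}\sqrt{\bar\rho\,\Delta_1\Delta_2}\;ds,
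$$
$$
y_-=H-\min(\rho_2,h),\qquad y_+=H-\max(0,h-\rho_1).
$$

**Theorem 2.** *The equilibrium state is fractional if and only if $g<g_c$, where*
$$
\boxed{\;\sqrt{g_c}=\sup_{\substack{0<s,t\le R_2\\ s\ne t}}\frac{\max\{0,\;y_-(s)-y_+(t)\}}{|I(s)-I(t)|}\;} \tag{12}
$$
*For $g\ge g_c$ one has $n_j=n_*$. This is the vortex-free state for $\nu\le\nu_c$ and an integer vortex state for $\nu>\nu_c$.*

*Proof.* An integer minimizer must be $(n_*,n_*)$. For this pair $b$ may be any function with $|b|\le\sigma$. Put $y(r)=\int_r^{R_2}b\,ds$. Equations (9) and (11) give $h_2=H-y$ and $h_1=h-h_2$.

The four inequalities $0\le h_j\le\rho_j$ now read $y_-\le y\le y_+$. They imply the conditions on the supports, since $h=0$ forces both $h_j=0$, and $h=\rho$ forces both $h_j=\rho_j$. They also enforce $y(R_2)=0$.

The state is therefore integer exactly when some function $y$ between $y_-$ and $y_+$ obeys $|y(s)-y(t)|\le\sqrt g\,|I(s)-I(t)|$. This requires $g\ge g_c$. Conversely, if $g\ge g_c$, McShane's construction [16],
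$$
y(r)=\sup_s\big[y_-(s)-\sqrt g\,|I(s)-I(r)|\big],
$$
has all the required properties. ∎

Equation (12) gives the whole boundary of the fractional region in terms of the background profiles and one one-band solution. Whether it is finite depends on the edge of the weak band.

**Theorem 3.**

*(a) If $0<h(R_2)<\rho_1(R_2)$, so that the locked array avoids the edge $R_2$, then $g_c<\infty$.*

*(b) If $h=0$ on an interval $[r_0,R_2]$ with $r_0<R_2$, then $g_c=\infty$.*

*(c) Suppose that, for some $r_1\in(R_2,R_1)$,*
$$
(r^2\ell/\rho)'\ge cr\qquad(0<r<r_1,\ r\ne R_2). \tag{13}
$$
*Then there is a $\nu_0$ such that, for all $\nu>\nu_0$, one has $h=0$ and $\hat n'\ge c$ near $R_2$. Hence $g_c=\infty$.*

*(d) If $\ell_1/\rho_1\not\equiv\ell_2/\rho_2$ on $(0,R_2)$, then $g_c\ge c\nu^2$ for large $\nu$, whether or not Eq. (13) holds.*

Condition (13) always holds for covariant coupling with equal masses, since $\ell/\rho$ is then constant. For the coefficients (3), we show below that it holds near $T_{c,2}$.

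*Proof.* (a) Near $R_2$ we have $y_-=H-\rho_2$, $y_+=H$ and $H=\rho_2/2+O((R_2-r)^2)$. Thus $y=0$ lies between $y_-$ and $y_+$ there. The function $y=H-\rho_2h/\rho$ lies between them everywhere, and it corresponds to the bounded function
$$
b=b_0+h\,(\rho_2/\rho)'. \tag{14}
$$
Interpolating between these two choices gives a bounded $b$ that vanishes near $R_2$. It satisfies $|b|\le\sigma$ for large $g$.

(b) Take $t=R_2$ and $s\to R_2$ in Eq. (12). The numerator is $H(s)\propto R_2-s$, whereas $I(s)\propto(R_2-s)^{7/4}$.

(c) Comparing the energy of $n_*$ with that of $\nu r^2\ell/\rho$ gives
$$
\int\frac\rho r\Big(\frac{n_*}\nu-\frac{r^2\ell}\rho\Big)^2dr\le\frac K\nu. \tag{15}
$$
For large $\nu$, therefore, $n_*$ must increase somewhere in $((R_2+r_1)/2,\,r_1)$. At such a point $r_b$ we have $h(r_b)=0$.

The term $r\rho'/2\rho$ in $\hat n$ is a piecewise smooth function of $r^2$ with an upward jump. By Eq. (13), $\hat n$ is strictly increasing on $(0,r_1)$ for large $\nu$, with $\hat n'\ge c$ near $R_2$.

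Suppose that $h>0$ on a maximal interval $(s,t)\subset(0,r_b)$. There $n_*$ is nonincreasing, so $\hat n-n_*$ is strictly increasing. This difference is nonnegative just to the right of $s$: either $h(s)=0$, or $s=0$ and both functions vanish there. Hence $h'>0$ on $(s,t)$, which contradicts $h(t)=0$.

(d) Taking one of $s,t$ equal to $R_2$ gives $\sqrt{g_c}\ge(|H|-\rho_2)/I$ at every $r$. By Eq. (15), $H/\nu$ tends to $\int_r^{R_2}\bar\rho\,(\ell_1/\rho_1-\ell_2/\rho_2)\,s\,ds$, which is nonzero for some $r$. ∎

The physical reason for (b) is that the outward force on a weak-band vortex is proportional to $|\rho_2'|$ and stays finite at the edge, while the wall tension vanishes there. The next result shows that the unpaired vortices do not even become few as $g$ grows.

**Theorem 4.** *Suppose that $h=0$ and $\hat n'\ge c$ near $R_2$, as in Theorem 3(c). For all sufficiently large $g$, one has $n_1=n_2$ for $r\le R_2-d$ and $n_1>n_2$ in the rim $R_2-d<r<R_2$. The rim contains vortices of band 1 only. As $g\to\infty$,*
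$$
d\simeq\left[\frac{\pi^2|\rho_2'|}{64\,g\,\Delta_1\,|(\Delta_2^2)'|^{1/2}}\right]^{2/3}_{r=R_2},\qquad n_1-n_2=Q\Big[1-\Big(\frac{R_2-r}{d}\Big)^{3/4}\Big]+o(1). \tag{16}
$$

The number of unpaired vortices thus tends to $\Lambda Q$, which depends on neither $g$ nor $\nu$.

*Proof.* We construct a pair that satisfies the Lemma. Take $s$ with $R_2-s$ of order $g^{-1/3}$, to be fixed below. Outside $(s,R_2)$ let $n_j=n_*$ and $h_j=\rho_jh/\rho$. For $r<s$ this corresponds to the bounded function (14), while $\sigma\ge cg^{1/4}$. Hence $|b|\le\sigma$ there.

On $(s,R_2)$ let $n_2=\hat n(s)$ and $n_1=n_2+q$, and impose $h_1=0$. By Eq. (9), this means
$$
\frac{\rho_1}{\rho}\,q+\frac{r}{\rho_1}\,b=\hat n_1(r)-\hat n(s),\qquad b\in\partial W(q/r). \tag{17}
$$
The left side increases strictly with $q$, and the right side is $Q+O(g^{-1/3})$. There is thus a unique solution $q\ge0$. It vanishes where $r\sigma/\rho_1$ is at least the right side. Since $\sigma'\le-c\sqrt g$, this happens precisely for $r\le R_2-d$, where $\sigma(R_2-d)\to|\rho_2'(R_2)|/2$. This gives the first formula in Eq. (16).

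In the rim, Eq. (5) gives $\sigma\le b\le\sigma+\bar\rho q/r$, which yields the second formula. At $R_2$ we have $b=0$ and $n_1=\hat n_1(R_2)$, so $n_1$ joins the outer solution continuously.

We next check that $n_1$ increases in the rim. By scaling, $W'$ is $\sqrt{\bar\rho J}$ times a function of $p\sqrt{\bar\rho/J}$. With $\kappa=pW''/W'\in[0,1]$, at fixed $q$ we therefore have
$$
\partial_rb=b\Big[-\frac\kappa r+\frac{1+\kappa}2\frac{\bar\rho'}{\bar\rho}+\frac{1-\kappa}2\frac{J'}J\Big]\le\frac{\sigma\bar\rho'}{2\bar\rho}\le-c\sqrt g .
$$
Now differentiate Eq. (17). Since $q$, $b$ and $W''$ are bounded, $q'\ge c\sqrt g$ for large $g$.

It remains to check band 2. Adding the two equations (9) and setting $h_2(s)=0$ gives
$$
h_2(r)=\int_s^r\frac{\rho}{t}\Big[\hat n(t)-\hat n(s)-\frac{\rho_1}\rho q\Big]dt .
$$
At $r=R_2$ this is the difference of two positive terms, of orders $(R_2-s)^2$ and $g^{-2/3}$. By continuity, we can choose $R_2-s$ of order $g^{-1/3}$ so that $h_2(R_2)=0$.

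The bracket is positive before the rim and strictly decreasing inside it. It therefore changes sign once, and $h_2\ge0$. Finally, Eq. (9) and $b\ge0$ give $h_2\le\rho_2/2+O((R_2-r)^2)\le\rho_2$. ∎

#### 2. The $(T,\omega)$ plane

Let $T$ approach $T_{c,2}$ from below, with the strong band remaining superfluid. On each side of $R_2$, the ratio $\ell/\rho$ is a smooth positive function of $r^2$, with bounds uniform in $T$. Since $R_2\to0$, condition (13) holds with fixed $c$ and $r_1$, and $\nu_0$ stays bounded. Consequently, *for $\nu>\nu_0$ there is a temperature interval just below $T_{c,2}$ in which the state is fractional for every $g$.*

Above $T_{c,2}$ the bands are locked for every $g$. Indeed, $\alpha(r)=\partial_w\Omega_2|_{w=0}$ is then positive. Put $\eta=\varepsilon^2\Lambda^2g/2$. By convexity of $\Omega_2$ and Appendix A, the part of $\varepsilon^2F$ that depends on $\Psi_2$ is at least
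$$
\int\big[(\alpha-K\varepsilon^2\Lambda^2)|\Psi_2|^2-2\eta\,\mathrm{Re}(\bar\Psi_1\Psi_2)\big]d^2x .
$$
A minimizer has $\int|\nabla\Psi_1|^2=O(\Lambda^2)$. The competitor $\Psi_2=\eta\Psi_1/\alpha$ therefore gives this part the value $-\eta^2[\int|\Psi_1|^2/\alpha+O(\varepsilon^2\Lambda^2)]$. Completing the square shows that the minimizer obeys
$$
\int\Big|\frac{\Psi_2}\eta-\frac{\Psi_1}\alpha\Big|^2d^2x=O(\varepsilon^2\Lambda^2).
$$
The induced field thus follows the phase of the strong band.

Explicit temperature ranges follow for the parabolic profiles
$$
\rho_j=\ell_j=R_j^2-r^2,\qquad R_2^2=\tau,\qquad R_1^2=1+\tau .
$$
After rescaling, these describe nearly identical bands close to their critical temperatures. In that case $\tau=(T_{c,2}-T)/(T_{c,1}-T_{c,2})$ and $\nu=2\omega/\omega_*$, where $\omega_*$ is the lower critical frequency of the strong band at $T_{c,2}$. Here $Q=\tau$, and we claim that
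$$
g_c<\infty\ \text{ if }\ \nu<\max\Big\{2,\frac{3\tau+5}4\Big\},\qquad g_c=\infty\ \text{ if }\ \nu\ge2+4\tau. \tag{18}
$$

To prove this, note that $\hat n=r^2(\nu-2/\rho)$ for $r<R_2$ and $\hat n=r^2(\nu-1/\rho)$ for $r>R_2$. Wherever $n_*$ increases, $h$ has a zero minimum, so $n_*(r+)\le\hat n(r+)\le\nu r^2$. Hence $n_*\le\nu r^2$ everywhere, and Eq. (11) gives $h\le\rho/2$. There are thus no antivortices, and $n_*$ is nondecreasing. We also have
$$
\int_{R_2}^{R_1}\frac{\rho\hat n}{r}dr=\frac{\nu-2}4,\qquad \frac1{4(\tau+1/3)}\le\int_{R_2}^{R_1}\frac\rho r\,dr\le\frac1{4\tau}, \tag{19}
$$
where the lower bound is Jensen's inequality.

Suppose that $h(R_2)=0$, and let $n_0=n_*(R_2-)$. Integrating Eq. (11) from $R_2$ to $R_1$ gives $0\le n_0\le(\nu-2)(\tau+1/3)$. If $\tau>1$, integrating it over $\tau-1<r^2<\tau$ gives $n_0\ge(\nu-1)(\tau-1)$. Together these require $\nu\ge\max\{2,(3\tau+5)/4\}$. The first claim now follows from Theorem 3(a).

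For $\nu\ge2+4\tau$, the function $\hat n$ increases on $(0,R_2)$. Suppose that a maximal interval with $h>0$ starts at $s<R_2$. On it, $n_*$ is a constant no larger than $\hat n(s)<\tau(\nu-2)$, so $h$ increases up to $R_2$. Beyond $R_2$, the difference $\hat n-n_*$ is initially positive and is concave in $r^2$. Continued with this constant $n_*$, the function $h$ therefore rises and then falls, and by Eq. (19) it is still positive at $R_1$. This contradicts $h(R_1)=0$. Hence $h=0$ on $(0,R_2]$, and Theorem 3(b) gives the second claim.

For $\omega>\omega_*$, Eq. (18) shows that the state is fractional at every $g$ throughout the wedge
$$
0<T_{c,2}-T\le\frac12\Big(\frac\omega{\omega_*}-1\Big)(T_{c,1}-T_{c,2}). \tag{20}
$$
At any lower temperature with $\tau>(8\omega/\omega_*-5)/3$, it is an integer vortex state for sufficiently large $g$. Heating then produces the sequence integer, fractional, integer. This is the many-vortex counterpart of the reentrance found numerically in Ref. [4].

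### C. Relation to experiments

The main observable is a ring of strong-band vortices just inside the edge of the weak condensate, with no partners in the weak band. At large $g$ it contains approximately $Q\ln(E_F/\hbar\omega_0)$ vortices. Its width decreases as $\gamma^{-2/3}$.

The results hold to leading order in $\Lambda$ and do not resolve individual vortices. They therefore do not replace the few-vortex boundaries of Ref. [4] for small clouds. Since $\omega/\omega_0\to0$ in Eq. (1), they also do not describe the upper critical frequency.

The statement $g_c=\infty$ means that no fixed multiple of the scale $\varepsilon^2\Lambda^2$ locks the bands in a sufficiently large cloud. It makes no claim about $\gamma$ of order one, the value estimated for $^{173}$Yb in Ref. [4]. In a finite cloud, we expect Eq. (16) to require $d$ to exceed the width $\varepsilon^{2/3}$ of the condensate's edge layer.

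## IV. Conclusions

We have derived the many-vortex limit of the two-band EFT and reduced its phase diagram to a convex problem in one variable. Equation (12) gives the exact boundary between fractional and integer states in this limit, for arbitrary scattering lengths and for either ensemble.

The critical coupling is finite while the locked array avoids the edge of the weak band, and infinite when the array extends to that edge. When the array extends across the edge, stronger coupling narrows the fractional rim without emptying it. At sufficiently fast rotation this always occurs just below $T_{c,2}$, whereas the bands are locked above $T_{c,2}$.

## Appendix A: Positivity of the gradient energy

For $\Psi=ae^{i\theta}$, the gradient terms in Eq. (2) equal $Ca^2|\nabla\theta|^2+(C-4wE)|\nabla a|^2$. We show that, for all $T>0$, $\mu$ and $w$,
$$
C-4wE\ge C/6. \tag{A1}
$$

Put $s_n=\omega_n^2+w$ and $\alpha+i\beta=\sqrt{\mu+i\sqrt s}$. Contour integration gives
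$$
G(s)\equiv\int_0^\infty\frac{y^{3/2}\,dy}{[(y-\mu)^2+s]^2}=\frac\pi{16\beta^3}.
$$
Up to a common positive factor, Eq. (3) gives $C=\sum_nG(s_n)$ and $4wE=w\sum_n[-4G'-\tfrac43sG'']_{s=s_n}$.

Let $t=\alpha^2/(\alpha^2+\beta^2)\in[0,1]$. Then $sG'/G=-3t/2$ and $st'=t(1-t)(1-2t)$, so that
$$
-4G'-\tfrac43sG''=(6t-9t^2+4t^3)\,\frac Gs\le\frac{5G}{4s}.
$$
Since $s^{3/2}G$ is nondecreasing, Chebyshev's sum inequality yields
$$
\frac{4wE}C\le\frac54\,\frac{w\sum_ns_n^{-5/2}}{\sum_ns_n^{-3/2}}=\frac56\,\frac{\int_0^\infty wu\,e^{-wu}\,\Xi(u)\,du}{\int_0^\infty e^{-wu}\,\Xi(u)\,du}.
$$
The last step uses the Laplace representation of $s^{-p}$ and Poisson summation, with
$$
\Xi(u)=\sum_{k\in\mathbb Z}(-1)^ke^{-k^2/4T^2u}=\prod_{k\ge1}\tanh\frac{k}{8T^2u}.
$$
Gauss's product formula, used here, shows that $\Xi$ is positive and decreasing. The ratio of integrals is therefore at most one, which proves Eq. (A1).

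## Appendix B: Proof of Theorem 1

For vector fields $\mathbf v_j$ on the discs $r<R_j$, let $\mathbf V=(\rho_1\mathbf v_1+\rho_2\mathbf v_2)/\rho$ and
$$
\mathcal G=\int\Big[\frac\rho2|\mathbf V|^2+W(|\mathbf v_1-\mathbf v_2|)-\nu\sum_j\ell_j\,\mathbf x^\perp\!\cdot\mathbf v_j\Big]d^2x+\frac12\sum_j\int\rho_j\,|\mathrm{curl}\,\mathbf v_j| .
$$
This functional is coercive, lower semicontinuous and strictly convex for the $L^2$ norms with weights $\rho_j$. It therefore has a unique minimizer. Since $\mathcal G$ is invariant under rotations, and under reflections combined with $\mathbf v_j\to-\mathbf v_j$, the minimizer has the form $\mathbf v_j=n_j(r)\mathbf e_\vartheta/r$. On such fields $\mathcal G=2\pi\mathcal E$.

### 1. Lower bound

We use the vortex-ball construction of Jerrard and Sandier and the Jacobian estimate of Jerrard and Soner, in the following form [17].

*Let $u$ be smooth on a disc $B'$, with $\int[|\nabla u|^2+\varepsilon^{-2}(1-|u|^2)^2]\le K\Lambda^2$, and let $B$ be a smaller concentric disc. For small $\varepsilon$, the part of $B$ where $\big||u|-1\big|>1/\Lambda$ is covered by disjoint discs $B_i\subset B'$, with centers $\mathbf x_i$ and total radius at most $\Lambda^{-3}$. If $d_i$ is the winding number of $u$ on $\partial B_i$, then*
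$$
\int_{B_i\cap\{||u|-1|\le1/\Lambda\}}|\nabla\arg u|^2\ge2\pi|d_i|\,(\Lambda-K'\ln\Lambda). \tag{B1}
$$
*Moreover, $\mathrm{curl}\,\mathrm{Im}(\bar u\nabla u)-2\pi\sum_id_i\delta_{\mathbf x_i}\to0$ as distributions on $B$.*

This form is obtained by growing an initial cover of total radius $O(\varepsilon\Lambda^4)$.

Consider fields $\Psi_j=a_je^{i\theta_j}$ with $F-F_0\le K\Lambda^2$. By density we may take them smooth. Equation (A1), strict convexity of $\Omega_j$ and Young's inequality for the rotation term give
$$
\int\big[|\nabla\Psi_j|^2+\varepsilon^{-2}(a_j^2-\Delta_j^2)^2\big]\le K\Lambda^2 .
$$
Hence $a_j\to\Delta_j$ in $L^2$. Along a subsequence, $a_j\nabla\theta_j/\Lambda$ converges weakly in $L^2$, and we write its limit on $r<R_j$ as $\Delta_j\mathbf v_j$. The rotation term, divided by $\Lambda^2$, then converges to the linear term of $\mathcal G$. Also $g\int a_1a_2\to\int J$.

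Dropping nonnegative terms, it remains to bound from below
$$
\int\Big[\sum_jC_ja_j^2|\nabla\theta_j|^2+\Lambda^2ga_1a_2(1-\cos\varphi)\Big],\qquad\varphi=\theta_1-\theta_2 . \tag{B2}
$$

*Inside the balls.* Fix $\delta>0$ and apply the quoted result to $u_j=\Psi_j/\Delta_j$ on $r<R_j-\delta$. By Eq. (B1), the balls of band $j$ contribute at least $\pi\Lambda\sum_i\rho_j(\mathbf x_i)|d_i|\,(1-o(1))$. The measures $2\pi\Lambda^{-1}\sum_id_i\delta_{\mathbf x_i}$ converge to $\mathrm{curl}\,\mathbf v_j$. After division by $\Lambda^2$, the limiting contribution is therefore at least $\frac12\int_{r<R_j-\delta}\rho_j|\mathrm{curl}\,\mathbf v_j|$.

*Outside the balls.* Let $Z$ be the union of the balls of both bands. Its area tends to zero. On $Y=\{r<R_2-\delta\}\setminus Z$, the integrand of Eq. (B2) is, up to a factor $1+o(1)$,
$$
\frac{|\rho_1\nabla\theta_1+\rho_2\nabla\theta_2|^2}{2\rho}+\frac{\bar\rho}2|\nabla\varphi|^2+\Lambda^2J(1-\cos\varphi).
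$$
Since $\mathbf 1_Y\nabla\theta_j/\Lambda$ converges weakly to $\mathbf v_j$, the first term yields at least $\int\rho|\mathbf V|^2/2$. The same argument applies to band 1 on $R_2<r<R_1-\delta$.

For the other two terms, take a smooth function $e(\mathbf x)>0$ and a smooth field $\mathbf t$ with $|\mathbf t|\le1$, compactly supported in $r<R_2-\delta$. Completing the square in the manner of Bogomolny gives
$$
\frac{\bar\rho}2|\nabla\varphi|^2+\Lambda^2J(1-\cos\varphi)\ge\Lambda P(\varphi,e)\,\mathbf t\cdot\nabla\varphi-\Lambda^2e. \tag{B3}
$$
Write $P=\langle P\rangle+\partial_\varphi S$, with $S(\varphi,\mathbf x)$ smooth and periodic in $\varphi$. Put $\tilde S=\chi(|u_1u_2|)S$, where the smooth cutoff $\chi$ vanishes near zero and equals one above $1/2$. Then $\tilde S$ is bounded and single valued, $\|\nabla\tilde S\|_{L^2}=O(\Lambda)$, and $\partial_\varphi S\,\nabla\varphi=\nabla\tilde S+O(1)$ on $Y$. Furthermore,
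$$
\int_Y\mathbf t\cdot\nabla\tilde S=-\int\tilde S\,\mathrm{div}\,\mathbf t-\int_Z\mathbf t\cdot\nabla\tilde S=o(\Lambda).
$$
The integral over $Y$ of the right side of Eq. (B3), divided by $\Lambda^2$, thus tends to $\int[\langle P\rangle\,\mathbf t\cdot(\mathbf v_1-\mathbf v_2)-e]$. By Eq. (4), its supremum over $\mathbf t$ and $e$ is $\int W$.

Adding the contributions and letting $\delta\to0$, we obtain
$$
\liminf\,(F-F_0)/\Lambda^2\ge\mathcal G[\mathbf v_1,\mathbf v_2]. \tag{B4}
$$

### 2. Upper bound

*Reduction to step functions.* Given $n_j$ of finite energy, set it to zero for $r<r_0$ and freeze it at $n_j(r_1)$ for $r>r_1$. Since $\int\rho_jn_j^2\,dr/r<\infty$, we can take $r_0\to0$ and $r_1\to R_j$ with $n_j(r_0)\to0$ and $(R_j-r_1)n_j(r_1)\to0$. Then sample the result on a fine partition. The step functions so obtained converge in the weighted $L^2$ norm, and in the limit $\int\rho_j|dn_j|$ does not increase. It therefore suffices to treat step functions that vanish near the origin.

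*Vortices.* Let $N_j(r)=\lfloor\Lambda n_j(r)\rfloor$ and $z=re^{i\vartheta}$. For each jump $\pm N$ of $N_j$ at a radius $s$, include the term $\pm\arg(z^N-s^N)$ in a phase $\theta_j^0$. This places $N$ vortices or antivortices on a ring.

Let $\mathcal A$ be the $\delta$-neighborhood of all the rings, and let $\lambda_j(\mathbf x)$ be the distance to the nearest core of band $j$. The explicit logarithmic derivative of $z^N-s^N$ gives
$$
|\nabla\theta_j^0|\le1/\lambda_j+K\Lambda, \tag{B5}
$$
with $K$ independent of $\delta$. Outside $\mathcal A$, the phase $\theta_j^0$ equals $N_j\vartheta$ plus a multiple of $\pi$, up to terms exponentially small in $\Lambda$.

*Amplitudes.* Take
$$
a_j=\min(\Delta_j,\varepsilon^{-1/3}\Delta_j^2)\,\min(1,\lambda_j/\varepsilon).
$$
The potential and amplitude-gradient terms cost $O(1)$ per core, $O(1)$ in the edge layer of width $\varepsilon^{2/3}$, and $O(\Lambda)$ elsewhere. Their total is $O(\Lambda)$.

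*Walls.* With $\psi=\theta_1^0-\theta_2^0$, set
$$
\theta_1=\theta_1^0+\frac{\rho_2}\rho U(r,\psi),\qquad\theta_2=\theta_2^0-\frac{\rho_1}\rho U(r,\psi),
$$
where $U$ is $2\pi$-periodic in $\psi$. Then $\varphi=\psi+U$, while $\rho_1\nabla\theta_1+\rho_2\nabla\theta_2$ changes only by $O(1)$.

Where $n_1=n_2$, choose $U$ to cancel the constant in $\psi$. Where $p=|n_1-n_2|/r>0$, choose $\psi+U=\Phi(\psi)$ with
$$
\bar\rho p\,\Phi'=P(\Phi,e),\qquad\Phi(0)=0,
$$
and with $e$ the maximizer in Eq. (4). The condition $\bar\rho p\langle P^{-1}\rangle=1$ ensures that $\Phi(\psi+2\pi)=\Phi(\psi)+2\pi$. The relative-phase energy density, divided by $\Lambda^2$, is $pP\Phi'-e+o(1)$. Its angular average tends to $p\langle P\rangle-e=W(p)$.

Finally, cut off $U$ over radial layers of width $\delta$, so that it vanishes in $\mathcal A$ and for $r>R_2-\delta$. These layers cost $O(\delta\Lambda^2)$.

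*Total energy.* By Eq. (B5), the region $\varepsilon<\lambda_j<1/\Lambda$ around a core at radius $s$ costs at most $\pi\rho_j(s)\Lambda+O(1)$. The sum over cores is $\pi\Lambda^2\sum_j\int\rho_j|dn_j|+O(\Lambda)$. The rest of $\mathcal A$ costs $O(\delta\Lambda^2)$. Outside $\mathcal A$, angular averaging reproduces the first integral in Eq. (7). Therefore
$$
F-F_0\le\Lambda^2\big[2\pi\mathcal E[n_1,n_2]+O(\delta)+o(1)\big].
$$

Let $\varepsilon\to0$, then $\delta\to0$, and then let the step functions approach the minimizer. Together with Eq. (B4), this proves the energy expansion. For almost minimizing fields, Eq. (B4) shows that every subsequential limit minimizes $\mathcal G$. Uniqueness then gives the convergence of the currents. ∎
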